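\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\inid}{in}
\DeclareMathOperator{\Supp}{Supp}

\title[Generic initial ideals of ideals of minors]{Generic initial ideals of multigraded ideals of minors by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a row graded matrix of linear forms. Conca, De Negri and Gorla proved that the ideals of maximal minors and of $2$-minors of $L$ have radical multigraded generic initial ideals, and they determined the generators and prime decompositions of the latter. We give a short proof of these results that uses only linear algebra and the definition of an initial ideal. For maximal minors we write down a Gr\"obner basis in generic coordinates and verify it with one evaluation and one Laplace expansion. The case of $2$-minors is then deduced from that of maximal minors.
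\end{abstract}

\maketitle

\section*{Introduction}

A matrix of linear forms over a standard $\ZZ^m$-graded polynomial ring is called row graded if its $i$-th row consists of forms of degree $e_i$. The basic example is the matrix of variables. Its maximal minors are a universal Gr\"obner basis by work of Bernstein, Sturmfels and Zelevinsky \cite{BZ,SZ}, and its ideal of $2$-minors has a radical multigraded generic initial ideal by work of Conca \cite{C}, see also \cite{CS}.

Conca, De Negri and Gorla showed in \cite{CDG1,CDG2} that, for every row graded $m\times n$ matrix $L$, the ideals $I_m(L)$ and $I_2(L)$ are Cartwright-Sturmfels, that is, their generic initial ideals are radical. In \cite[Theorems~2.2 and~5.1]{CDG3} they computed these generic initial ideals. Their proof for $I_m(L)$ has three layers. The case of maximal height is settled with the Eagon-Northcott complex, an identity of Hilbert series, and a rigidity theorem for radical Borel fixed ideals \cite{CDG1}. Next, Alexander duality is used to show that linear sections of Cartwright-Sturmfels ideals are again Cartwright-Sturmfels \cite{CDG2}. Finally, the generic initial ideal is found by induction on hyperplane sections \cite{CDG3}. In the survey \cite{CDG4} the Cartwright-Sturmfels property of the generic determinantal ideals is derived instead from Brion's theorem on multiplicity-free varieties \cite{Br}, and the other layers are left as they are.

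Here we prove both theorems of \cite{CDG3}, including the Cartwright-Sturmfels property, without any of these tools. In Theorem~\ref{maxthm} we treat maximal minors. In generic coordinates, each predicted monomial is the initial monomial of a single minor, taken after column operations. Any other monomial of the same degree is excluded by evaluating at one point where $L$ drops rank, and a Laplace expansion takes care of all higher degrees. In Theorem~\ref{twothm} we treat $2$-minors, by applying Theorem~\ref{maxthm} to block matrices built from the rows of $L$. Maximal minors of column graded matrices, for which \cite{CDG3} only recalls a result of \cite{CDG1}, are not discussed.

The work closest in method is that of Conca and Tsakiris \cite{CT}, who study products of ideals of linear forms by means of general bases of the factors. The ideas that we borrow from there and elsewhere are identified in Remarks~\ref{rado}, \ref{byproducts} and~\ref{count}. No result from these sources is assumed.

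\section{Preliminaries}

Let $K$ be an infinite field. (For a finite field one passes to an infinite extension, which changes neither the Hilbert series nor the dimensions considered below.) Let
$$S=K[x_{ij} : i\in[m],\ j\in[u]],\qquad \deg x_{ij}=e_i\in\ZZ^m,$$
and fix any term order with $x_{i1}>x_{i2}>\dots>x_{iu}$ for all $i$. Vectors of integers are compared componentwise. For $a\in[u]^m$ we write $x_a=x_{1a_1}\cdots x_{ma_m}$, so that $x_c\leq x_a$ whenever $c\geq a$. For $c\in\NN^m$, let $P_c$ be the ideal generated by the variables $x_{ij}$ of $S$ with $j\leq c_i$. For a monomial $M$ we define $\mu(M)\in[u+1]^m$ by
$$\mu(M)_i=\min\{j : x_{ij}\mbox{ divides }M\},$$
with $\mu(M)_i=u+1$ if there is no such $j$.

The group $G=\GL_u(K)^m$ acts on $S$ by multigraded coordinate changes. The generic initial ideal $\gin(I)$ of a multigraded ideal $I$ is the common value of $\inid(g(I))$ for $g$ in a suitable non-empty Zariski open subset of $G$. The ideals $I$, $g(I)$ and $\inid(g(I))$ have the same multigraded Hilbert series. An ideal is Borel fixed if it is stable under all $g\in G$ that map each $x_{ij}$ into $\langle x_{i1},\dots,x_{ij}\rangle$. It is {\em Cartwright-Sturmfels} if it has the Hilbert series of a radical Borel fixed ideal.

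Let $L=(\ell_{ij})$ be a row graded $m\times n$ matrix over $S$. In \cite{CDG3} one has $u=n$, but we assume no relation among $m$, $n$ and $u$. Write the $i$-th row of $L$ as
$$r_i=x_{i1}w_{i1}+\dots+x_{iu}w_{iu}\quad\mbox{with } w_{ij}\in K^n,$$
and set
$$W_i=\langle w_{i1},\dots,w_{iu}\rangle,\qquad b_L(A)=\dim_K\sum_{i\in A}W_i\quad\mbox{for } A\subseteq[m].$$
Since row rank equals column rank, $b_L(A)$ is also the dimension of the $K$-span of the columns of the submatrix of $L$ with rows in $A$. This is the definition used in \cite{CDG3}.

\begin{defn}
The matrix $L$ is in {\em general position} if, for every $F\subseteq[m]\times[u]$, the family $(w_{ij})_{(i,j)\in F}$ has the largest rank among all families $(w'_{ij})_{(i,j)\in F}$ with $w'_{ij}\in W_i$.
\end{defn}

This is a non-empty open condition on the vector space $W_1^u\times\dots\times W_m^u$. An element $g=(g_1,\dots,g_m)$ of $G$ leaves each $W_i$ unchanged and replaces $w_{i1},\dots,w_{iu}$ by the linear combinations prescribed by $g_i$. As $g_i$ runs through all $u\times u$ matrices, these combinations fill $W_i^u$. Hence $g(L)$ is in general position for all $g$ in a non-empty open subset of $G$.

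\section{Maximal minors of row graded matrices}

We call $a\in\ZZ_{>0}^m$ {\em admissible} if $\sum_{i\in A}a_i\leq b_L(A)$ for all $A\subseteq[m]$. Admissible vectors lie in $[u]^m$, because $b_L(\{i\})\leq u$. The following is \cite[Theorem~2.2]{CDG3}.

\begin{thm}\label{maxthm}
Let $L$ be a row graded $m\times n$ matrix. Then:
\begin{itemize}
\item[(1)] The ideal $I_m(L)$ is Cartwright-Sturmfels.
\item[(2)] $\gin(I_m(L))=(x_a : a \mbox{ is admissible})$.
\item[(3)] $\gin(I_m(L))=\bigcap_{c\in C}P_c$, where $C$ consists of the $c\in\NN^m$ for which there is a set $A\subseteq[m]$ with $c_i=0$ for $i\notin A$ and $\sum_{i\in A}c_i=b_L(A)-|A|+1$.
\end{itemize}
\end{thm}

General position enters the proof only through the next lemma.

\begin{lemma}\label{dichotomy}
Let $L$ be in general position and let $a\in[u]^m$.
\begin{itemize}
\item[(1)] If $a$ is admissible, then the vectors $w_{ij}$ with $i\in[m]$ and $j\leq a_i$ are linearly independent.
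\item[(2)] If $a$ is not admissible, then the rows of $L$ become linearly dependent at a point $p=(p_{ij})\in K^{m\times u}$ such that, for all $i$, one has $p_{ia_i}=1$ and $p_{ij}=0$ for $j>a_i$.
\end{itemize}
\end{lemma}

\begin{proof}
If $a$ is not admissible, then the vectors in (1) are clearly dependent. So it suffices to assume that they are dependent, and to show that $p$ exists and that $a$ is not admissible.

Let $F\subseteq\{(i,j): j\leq a_i\}$ index a minimal dependent subfamily, and let $A$ be the set of first indices that occur in $F$. By general position, the rank of a subfamily depends only on how many of its members have each first index. Permuting second indices, we may therefore choose $F$ so that $(i,a_i)\in F$ for all $i\in A$.

By minimality there is a relation $\sum_{(i,j)\in F}\lambda_{ij}w_{ij}=0$ with all $\lambda_{ij}\neq0$. Put $p_{ij}=\lambda_{ij}/\lambda_{ia_i}$ for $(i,j)\in F$, put $p_{ia_i}=1$ for $i\notin A$, and let all other coordinates be zero. The relation then reads $\sum_{i\in A}\lambda_{ia_i}r_i(p)=0$, so $p$ is as required.

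The span $H$ of the subfamily has dimension $|F|-1$, and it is still spanned if any one member is omitted. It contains $W_i$ for every $i\in A$, since otherwise replacing $w_{ia_i}$ by a vector of $W_i\setminus H$ would increase the rank. Thus $b_L(A)\leq|F|-1<\sum_{i\in A}a_i$.
\end{proof}

\begin{rmk}\label{rado}
Part (1) is a form of Rado's theorem on independent transversals \cite{R}. It appears in this setting in \cite[Section~1]{CT}, where the proof also rests on the observation that $W_i\subseteq H$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{maxthm}]
Set $U=(x_a : a\mbox{ is admissible})$. This ideal is radical. It is Borel fixed, since lowering the entries of an admissible vector preserves the inequalities. So (1) follows from (2). For (2) we assume that $L$ is in general position and prove that $I=I_m(L)$ has initial ideal $U$. Let $N$ be the $K$-span of the maximal minors of $L$. Invertible column operations over $K$ do not change $N$.

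\smallskip
{\em Step 1: for each admissible $a$ there is $f_a\in N$ such that $\inid(f_a)=x_a$ and}
\begin{equation}\label{laplace}
x_{ij}f_a\in\sum_{l\geq a_i}x_{il}N\qquad\mbox{for all $i$ and all } j<a_i.
\end{equation}
By Lemma~\ref{dichotomy}(1), column operations turn the vectors $w_{kj}$ with $j\leq a_k$ into distinct standard basis vectors of $K^n$. Label the corresponding columns by the pairs $(k,j)$. The entry in row $i$ and column $(k,j)$ is now
$$\delta_{ik}\,x_{ij}+(\mbox{a linear combination of the $x_{il}$ with $l>a_i$}).$$
Let $f_a$ be the minor on the columns $(1,a_1),\dots,(m,a_m)$. It equals $x_a$ plus a combination of monomials $x_c$ with $c\geq a$ and $c\neq a$, so $\inid(f_a)=x_a$.

For $j<a_i$, adjoin to these columns the column $(i,j)$, and repeat row $i$. The resulting square matrix has determinant zero. Expand it along the repeated row. This row contains $x_{ij}$ only in column $(i,j)$, where the cofactor is $\pm f_a$, and all other variables in it are $x_{il}$ with $l\geq a_i$. All cofactors lie in $N$, and \eqref{laplace} follows.

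\smallskip
{\em Step 2: the $f_a$ span $N$.}
Let $0\neq f\in N$ and $\inid(f)=x_a$. Suppose that $a$ is not admissible, and take $p$ as in Lemma~\ref{dichotomy}(2). All maximal minors vanish at $p$, so $f(p)=0$. On the other hand, any monomial $x_c<x_a$ has $c_i>a_i$ for some $i$, and therefore vanishes at $p$. Hence $f(p)$ is the leading coefficient of $f$, a contradiction. So $a$ is admissible, and we can subtract a multiple of $f_a$ from $f$ and conclude by induction on $\inid(f)$.

\smallskip
{\em Step 3: $\inid(I)=U$.}
By Step 2, the products $Mf_a$ with $M$ a monomial span $I$ over $K$. Call such a product {\em reduced} if $M$ involves only variables $x_{ij}$ with $j\geq a_i$. If $x_{ij}$ divides $M$ and $j<a_i$, then \eqref{laplace} and Step 2 express $Mf_a$ as a combination of products $M'f_c$ with $M'=Mx_{il}/x_{ij}$ and $l>j$, hence with $M'<M$. By induction on $M$, the reduced products span $I$.

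Distinct reduced products have distinct initial monomials $Mx_a$, because $a=\mu(Mx_a)$. So the initial monomial of any non-zero element of $I$ is one of the $Mx_a$. Together with Step 1, this proves (2).

\smallskip
It remains to prove (3). If $a$ is admissible and $c\in C$ corresponds to $A$, then $\sum_{i\in A}c_i>\sum_{i\in A}(a_i-1)$. So $c_i\geq a_i$ for some $i$, and $x_a\in P_c$. Conversely, let $M\notin U$ be a monomial. Then $a=\mu(M)$ is not admissible. Choose a minimal $A$ with $\sum_{i\in A}a_i>b_L(A)$. For $k\in A$, minimality gives $b_L(A)\geq b_L(A\setminus\{k\})\geq|A|-1$. Thus
$$0\leq b_L(A)-|A|+1\leq\sum_{i\in A}(a_i-1).$$
Hence there is $c\in C$ with $c_i<a_i$ for all $i$, and $M\notin P_c$.
\end{proof}

\begin{rmk}\label{byproducts}
The proof shows that the $f_a$ form a Gr\"obner basis for all term orders under consideration, and that
$$I_m(L)=\bigoplus_{a\ \mathrm{admissible}}f_a\,K[x_{ij} : j\geq a_i]$$
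whenever $L$ is in general position. For monomial ideals, decompositions of this type go back to Eliahou and Kervaire \cite{EK}, and the corresponding linear quotients appear in \cite[Section~4]{CDG1} and \cite{CT}. The relations obtained by repeating a row are the classical linear syzygies of maximal minors. They are used in \cite[Section~3]{CDG1} for column graded matrices.
\end{rmk}

\section{Ideals of $2$-minors}

A column graded matrix is the transpose of a row graded one and has the same $2$-minors, so we continue to assume that $L$ is row graded. Set
$$d_i=\dim_K W_i,\qquad \phi(A)=\dim_K\bigcap_{i\in A}W_i,\qquad \phi(\emptyset)=n.$$
For $a\in\NN^m$ let $|a|=\sum_i a_i$ and $\Supp(a)=\{i : a_i>0\}$. For $v\in\NN^m$ with $v\leq d=(d_1,\dots,d_m)$ let $A(v)=\{i : v_i<d_i\}$.

\begin{thm}\label{twothm}
Let $L$ be a row graded $m\times n$ matrix. Then:
\begin{itemize}
\item[(1)] The ideal $I_2(L)$ is Cartwright-Sturmfels.
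\item[(2)] The ideal $\gin(I_2(L))$ is generated by the monomials $\prod_{i\in A}x_{ic_i}$ with $A\subseteq[m]$, $1\leq c_i\leq d_i$ and $\sum_{i\in A}(d_i-c_i)\geq\phi(A)$.
\item[(3)] If $L\neq0$, the minimal primes of $\gin(I_2(L))$ are the $P_v$ with $0\leq v\leq d$ such that, for $A=A(v)$,
$$|d|-|v|=\phi(A)+|A|-1\quad\mbox{and}\quad\phi(B)<\phi(A)\mbox{ for all }B\supsetneq A.$$
\item[(4)] If $R$ is the subring of $S$ generated by the entries of $L$, then
$$\HS(R/I_2(L),y)=\sum_{a\in\NN^m}\binom{\phi(\Supp(a))-1+|a|}{|a|}y^a.$$
\end{itemize}
\end{thm}

\begin{rmk}
This is \cite[Theorem~5.1]{CDG3}, together with the Hilbert series formula that precedes it. The statement there uses the spaces $V_i=W_i^\perp$ and $V_A=\sum_{i\in A}V_i$, for which $d_i=n-\dim V_i$ and $\phi(A)=n-\dim V_A$. In part (3) of the arXiv version, the sum of the $\dim V_i$ should run over all $i\in[m]$, in agreement with \cite[Lemma~4.3]{CDG3}, and the zero matrix should be excluded.
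\end{rmk}

\begin{proof}[Proof of Theorem \ref{twothm}]
Let $I=I_2(L)$ and let $J$ be the monomial ideal in (2). It is radical and Borel fixed, so (1) follows from (2).

\smallskip
{\em Step 1: $J\subseteq\gin(I)$.}
Only sets $A$ with $t=|A|\geq2$ contribute generators to $J$. To ease notation let $A=[t]$, and consider the row graded $t\times n(t-1)$ matrix
$$L^A=\begin{pmatrix} r_1&&\\ &\ddots&\\ &&r_{t-1}\\ r_t&\cdots&r_t\end{pmatrix}$$
over $K[x_{ij}: i\in A]$, where blank blocks are zero. Among any $t$ of its columns, two lie in the same block. These two columns vanish outside two rows, where they form a $2\times2$ submatrix of $L$. Expanding along them shows that $I_t(L^A)\subseteq I$. Since $g(L^A)=g(L)^A$ for $g\in G$, we get $\gin(I_t(L^A))\subseteq\gin(I)$.

The spaces attached to the rows of $L^A$ are copies of $W_1,\dots,W_{t-1}$, each in its own block, and a diagonal copy of $W_t$. Vectors $q_i\in W_i$ give a relation among these spaces exactly when $q_1=\dots=q_{t-1}=-q_t$. Hence
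$$b_{L^A}(A)=\sum_{i\in A}d_i-\phi(A),\qquad b_{L^A}(B)=\sum_{i\in B}d_i\quad\mbox{for } B\subsetneq A.$$
By Theorem~\ref{maxthm}, the generators of $\gin(I_t(L^A))$ are precisely the generators of $J$ that belong to $A$.

\smallskip
{\em Step 2: proof of (2) and (4).}
We compare Hilbert functions. For this we may choose coordinates such that $w_{i1},\dots,w_{id_i}$ is a basis of $W_i$ and the other $w_{ij}$ are zero. Then $R=K[x_{ij}: j\leq d_i]$, and $I$ and $J$ are extended from ideals $I'$ and $J'$ of $R$. Let $0\neq a\in\NN^m$, $A=\Supp(a)$ and $h=\phi(A)$. We claim that
\begin{equation}\label{sandwich}
\dim_K(R/J')_a\leq\binom{h-1+|a|}{|a|}\leq\dim_K(R/I')_a.
\end{equation}

Let $M\in R\setminus J'$ be a monomial of degree $a$. For $i\in A$, list the second indices of its factors of degree $e_i$ as $j_1\geq\dots\geq j_{a_i}$, and record the differences $d_i-j_1,\ j_1-j_2,\ \dots,\ j_{a_i-1}-j_{a_i}$. Altogether we obtain a vector in $\NN^{|a|}$ that determines $M$. The sum of its entries is $\sum_{i\in A}(d_i-\mu(M)_i)$, which is at most $h-1$ because $M\notin J'$. The binomial coefficient counts all such vectors, and this gives the first inequality.

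Now let $q_1,\dots,q_h$ be a basis of $\bigcap_{i\in A}W_i$, and let $q=z_1q_1+\dots+z_hq_h$ with new variables $z_k$. There is a linear substitution $R\to K[z_1,\dots,z_h]$ that sends the row $r_i$ to $q$ for $i\in A$ and to $0$ for $i\notin A$. It kills $I'$, and it maps $R_{e_i}$ onto the space of linear forms for $i\in A$. So it maps $(R/I')_a$ onto the space of forms of degree $|a|$, and this gives the second inequality.

Adjoining the remaining variables and using Step 1, we obtain, coefficientwise,
$$\HS(S/J,y)\leq\HS(S/I,y)=\HS(S/\gin(I),y)\leq\HS(S/J,y).$$
Hence $J=\gin(I)$ and equality holds in \eqref{sandwich}.

\smallskip
{\em Step 3: proof of (3).}
For $0\leq v\leq d$ put $s(v)=\sum_{i\in A(v)}(d_i-v_i-1)$, and call $v$ {\em good} if $s(v)<\phi(A(v))$. If $v$ is good and $v\leq v'\leq d$, then $v'$ is good. Given a monomial $M\in S$, the largest $v\leq d$ with $M\notin P_v$ has entries $v_i=\min\{\mu(M)_i-1,\,d_i\}$. For this $v$, one has $M\in J$ if and only if $\sum_{i\in B}(d_i-v_i-1)\geq\phi(B)$ for some $B\subseteq A(v)$. As $\phi$ is decreasing, it suffices to test $B=A(v)$. So $M\notin J$ if and only if $v$ is good. It follows that $J$ is the intersection of the $P_v$ with $v$ good, and its minimal primes correspond to the minimal good vectors.

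Let $v$ be good and $A=A(v)\neq\emptyset$. For $i\in A$, the vector $v-e_i$ is good if and only if $s(v)+1<\phi(A)$. For $i\notin A$, it is good if and only if $s(v)<\phi(A\cup\{i\})$. (In both cases the inequality forces $v_i>0$, because $\phi(B)\leq d_i$ for $i\in B$.) Therefore $v$ is minimal if and only if $s(v)=\phi(A)-1$ and $\phi(A\cup\{i\})<\phi(A)$ for all $i\notin A$. These are the conditions in (3).

Finally, let $A=\emptyset$, that is, $v=d$. Since $L\neq0$ we have $d_i>0$ for some $i$. Then $d-e_i$ is good, so $d$ is not minimal. The conditions in (3) fail as well, since they would give $n=1$ and $d_i<1$.
\end{proof}

\begin{rmk}\label{count}
The first inequality in \eqref{sandwich} is a bijective form of the count in \cite[Lemma~4.1]{CDG3}, and the second is a variant of the argument with the Segre product in \cite[Section~5]{CDG3}. Step 1 is what makes the rigidity theorem of \cite{CDG1} unnecessary. For generic $L$, the inclusion of Step 1 was proved in \cite{C} by a different argument, based on products of spaces of linear forms.
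\end{rmk}

\end{document}
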